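\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Nine colorings and long tricolor paths in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the cells of the truncated octahedron tessellation of $\R^3$ independently with three colors, using probabilities $p=(p_1,p_2,p_3)$. The edges at which all three colors meet form loops and infinite paths. Sheffield and Yadin proved that every $p$ is either \emph{compact} (path lengths have exponential tails) or \emph{extended} (annuli of all sizes are crossed with probability bounded below), and that the extended phase is closed and non-empty.

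We give a short, self-contained proof of these results. For non-emptiness we divide space into three sectors, shift the colors cyclically in two of them, and show that at least two of the nine resulting colorings contain a long path. This proves that $(1/3,1/3,1/3)$ is extended, which answers a question of Sheffield and Yadin.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the model}

When the hexagons of the honeycomb are given two colors, the interfaces between the colors are disjoint curves. Tricolor percolation produces random curves in space in a similar way, using three colors and the Voronoi cells (truncated octahedra) of the body centered cubic lattice
\[
\L = 2\Z^3 \cup \bigl(2\Z^3+(1,1,1)\bigr).
\]
We identify a cell with its center. Two cells are adjacent if they differ by $(\pm1,\pm1,\pm1)$ or by twice a unit coordinate vector. Distances are measured in the $\ell^\infty$ norm, so adjacent cells are at distance at most $2$.

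It is convenient to work with the dual triangulation of $\R^3$. Three mutually adjacent cells are the corners of a \emph{triangle}, which represents an edge of the tessellation. Four mutually adjacent cells are the corners of a \emph{tetrahedron}, which represents a vertex. Each triangle is a face of two tetrahedra, one on each side of it.

Let $\T$ be the simplex of probability vectors $p=(p_1,p_2,p_3)$. Under $\P_p$ each cell $v$ independently receives a color $\sigma(v)$, equal to $i$ with probability $p_i$. We regard the colors $1,2,3$ as elements of $\Z_3=\Z/3\Z$. A triangle or tetrahedron is \emph{tricolor} if all three colors appear at its corners. A tricolor tetrahedron has exactly two tricolor faces. Joining tetrahedra across tricolor faces therefore arranges the tricolor tetrahedra into disjoint loops and doubly infinite paths, which we call \emph{strands}. A \emph{tricolor path} is a connected piece of a strand, and its \emph{length} is its number of tetrahedra. It \emph{touches} a set of cells if one of its tetrahedra has a corner in that set.

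The model comes from work on cosmic strings by Vachaspati and Vilenkin \cite{VV} and by Scherrer and Frieman \cite{SF}. Simulations by Bradley, Debierre and Strenski \cite{BDS} indicate that long strands appear when $p$ is near
\[
p^*=(1/3,1/3,1/3).
\]
Nahum and Chalker \cite{NC} review the physics literature. The rigorous theory is due to Sheffield and Yadin \cite{SY}.

\subsection{New results}

For an integer $n\ge1$, put $\Lambda_n=\L\cap[-n,n]^3$. Let $E_n$ be the event that a tricolor path crosses the annulus $\Lambda_{3n}\setminus\Lambda_n$, that is, touches both $\Lambda_n$ and $\L\setminus\Lambda_{3n}$. Such a path can be started at a tetrahedron with a corner in $\Lambda_n$ and stopped as soon as it touches $\L\setminus\Lambda_{3n}$. Hence $E_n$ depends only on the colors in $\Lambda_{3n+2}$.

\begin{dfn}[\cite{SY}]
The \emph{compact phase} is the set of $p\in\T$ for which $\P_p(E_n)$ decays exponentially in $n$. The \emph{extended phase} is the set of $p\in\T$ for which $\inf_n\P_p(E_n)>0$.
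\end{dfn}

Any $p$ with a zero coordinate is compact, since there are then no strands. We give new proofs of the following three theorems of Sheffield and Yadin, numbered as in the arXiv version of \cite{SY}. (Their separate result on clusters of two-colored faces is not treated here.)

\begin{thm}\label{thm:dichotomy}
There is an $\alpha\in(0,1)$ such that $p$ is compact whenever $\P_p(E_n)<\alpha$ for at least one $n\geq1$. Consequently the two phases partition $\T$.
\end{thm}

\begin{thm}\label{thm:length}
For compact $p$, the length of the strand through a given triangle has an exponential tail.
\end{thm}

\begin{thm}\label{thm:main}
The extended phase is closed and non-empty.
\end{thm}

The main difficulty is non-emptiness. The proof in \cite{SY}, which is the only earlier one we know, assumes that every $p$ is compact. It uses a finite cover of $\T$ to obtain estimates uniform in $p$. It then transfers these, by a coupling and a Peierls bound for inhomogeneous measures, to an infinite prism in which $p$ varies slowly. The boundary colors of the prism force an infinite strand, a contradiction. This argument produces no particular extended vector, and Sheffield and Yadin ask whether $p^*$ is one. We prove that it is.

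\begin{thm}\label{thm:center}
For every $n\ge1$ we have $\P_{p^*}(E_n)\ge 2/2601$.
\end{thm}

The proof works at one scale and with one measure, and it does not use Theorems \ref{thm:dichotomy} and \ref{thm:length}. Its core is a deterministic statement about nine colorings, Lemma \ref{lem:nine}. The remaining assertions follow from a single induction, Lemma \ref{lem:tail}.

Several ideas come from earlier work. The flux identity in Section \ref{sec:vortex} is the classical count behind the oriented Sperner lemma, and a version of it is also the topological input in \cite{SY}. Lemma \ref{lem:tail} is a finite-size criterion of the kind that goes back to Hammersley \cite{Ham} and Kesten \cite{Kes}. Its proof is a form of the usual comparison with a subcritical branching process. The idea that separate parts of a contour cannot coordinate their contributions to a winding number was used by Holroyd, Schramm and Wilson \cite{HSW} for proper $3$-colorings of $\Z^2$. Lemma \ref{lem:nine} is also close in spirit to the $\Z_3$ Borsuk--Ulam theorem (see Dold \cite{Dold}). No result from these works is assumed below.

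\subsection{Open problems}

Theorem \ref{thm:center} produces long strands at every scale, but not an infinite one, and its proof needs the exact symmetry of $p^*$. Two questions related to those in \cite{SY} are thus left unanswered.

\begin{ques}
Is there $\P_{p^*}$-a.s.\ an infinite strand?
\end{ques}

\begin{ques}
Does the extended phase contain a neighborhood of $p^*$?
\end{ques}

\subsection{Vortex line interpretation}\label{sec:vortex}

Strands have a natural direction: cross each tricolor triangle toward the side from which its colors $1,2,3$ appear counterclockwise. To see that this rule is consistent, consider the two tricolor faces of a tricolor tetrahedron. The cyclic order of the colors runs along their common side in the same direction in both faces. Seen from outside the tetrahedron, one face is therefore clockwise and the other counterclockwise, so one is an entrance and the other an exit. Note that whether a given sequence of tetrahedra is a directed strand depends only on the \emph{differences} between the colors of the cells it touches.

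Let $\Pi$ be the plane $\{x_1=x_2\}$, and choose one of its sides to be ``up''. The cells in $\Pi$ form a triangular lattice, with steps $\pm(1,1,1)$, $\pm(-1,-1,1)$ and $\pm(0,0,2)$. The function $x_1-x_2$ is even on $\L$ and changes by at most $2$ between adjacent cells, so no tetrahedron has corners strictly on both sides of $\Pi$. Thus a strand changes sides exactly when it passes through a triangle of this triangular lattice.

Let $D\subset\Pi$ be a parallelogram which is a union of triangles. We view $\partial D$ as a cycle of steps $(v,w)$ between adjacent cells, counterclockwise as seen from above. The \emph{flux} $\varphi(\gamma)$ of a strand $\gamma$ is its number of upward passages through $D$ minus its number of downward passages. Only finitely many strands pass through $D$. For $a\in\Z_3$, let $\eta(a)\in\{-1,0,1\}$ be the integer representing $a$.

\begin{prop}\label{prop:flux}
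For every coloring $\sigma$,
\[
\sum_{(v,w)\in\partial D}\eta\bigl(\sigma(w)-\sigma(v)\bigr)=3\sum_\gamma\varphi(\gamma).
\]
\end{prop}

\begin{proof}
Sum $\eta(\sigma(w)-\sigma(v))$ counterclockwise around one triangle of $D$. The result is $3$ if a strand passes upward through the triangle, $-3$ if a strand passes downward, and $0$ if the triangle is not tricolor. Now add over all triangles of $D$. The interior sides cancel because $\eta(-a)=-\eta(a)$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorems \ref{thm:dichotomy} and \ref{thm:length}}

Fix $n\ge1$. A \emph{block} is a set $x+\Lambda_n$ with $x\in2n\Z^3$. The blocks cover $\L$. For a finite collection $S$ of blocks, let $N(S)\in[0,\infty]$ be the total length of the strands touching a block of $S$. Let $M$ be the number of tetrahedra with a corner in $\Lambda_{3n+2}$, and set $\alpha=2^{-345}$.

\begin{lem}\label{lem:tail}
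If $\P_p(E_n)\le\alpha$, then for every $S$ and every integer $j\ge0$,
\[
\P_p\bigl(N(S)>jM\bigr)\le 2^{|S|}(3/4)^j .
\]
\end{lem}

\begin{proof}
We use induction on $j$. The bound is trivial if $j=0$ or $S$ is empty, so after a translation we may assume that $\Lambda_n\in S$. Let $S^-$ be $S$ with this block removed. Let $S^+$ be $S$ together with the $7^3=343$ blocks whose union is $\Lambda_{7n}$.

If $E_n$ fails, the strands touching $\Lambda_n$ stay in $\Lambda_{3n}$, and so $N(S)\le M+N(S^-)$.

Let $N'$ count the tetrahedra on tricolor paths that touch a block of $S^+$ but do not touch $\Lambda_{3n+2}$. Then $N'\le N(S^+)$. Also $N'$ depends only on the colors outside $\Lambda_{3n+2}$, so it is independent of $E_n$. We always have $N(S)\le M+N'$. Indeed, delete from the strands counted by $N(S)$ all tetrahedra with a corner in $\Lambda_{3n+2}$. Each remaining piece is either a whole strand touching a block of $S$, or ends next to a deleted tetrahedron and so touches $\Lambda_{3n+4}\subset\Lambda_{7n}$.

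Splitting according to whether $E_n$ occurs, we obtain
\begin{align*}
\P_p\bigl(N(S)>(j+1)M\bigr)
&\le \P_p\bigl(N(S^-)>jM\bigr)+\P_p(E_n)\,\P_p\bigl(N(S^+)>jM\bigr)\\
&\le 2^{|S|}(3/4)^j\bigl(\tfrac12+2^{343}\alpha\bigr)=2^{|S|}(3/4)^{j+1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:dichotomy} and \ref{thm:length}]
Suppose that $\P_p(E_n)<\alpha$ for some $n$, as is certainly the case if $p$ is compact. Apply Lemma \ref{lem:tail} to a single block. It shows that a given cell is touched by a strand of length greater than $m$ with probability at most $2(3/4)^{\lfloor m/M\rfloor}$. This proves Theorem \ref{thm:length}.

A path realizing $E_m$ touches two cells at distance greater than $2m$, so its length is greater than $m$. Summing over the cells of $\Lambda_m$ gives
\[
\P_p(E_m)\le 2(2m+1)^3(3/4)^{\lfloor m/M\rfloor},
\]
so $p$ is compact. If instead $\P_p(E_n)\ge\alpha$ for all $n$, then $p$ is extended.
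\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:center}}

Fix $n\ge1$ and take
\[
D=\{x\in\Pi:|x_1|+|x_3|\le16n\}=\{a(1,1,1)+b(-1,-1,1):|a|,|b|\le 8n\},
\]
which is a union of triangles. Partition $\L$ into three \emph{sectors}
\[
V_0=\{x_3<0\},\qquad V_1=\{x_3\ge0,\ x_1<0\},\qquad V_2=\{x_3\ge0,\ x_1\ge0\}.
\]
They divide $\partial D$ into three arcs, so exactly one step of $\partial D$ joins $V_0$ and $V_1$. Call a strand \emph{wide} if it touches all three sectors.

Given a coloring $\sigma$ and $s,t\in\Z_3$, define a coloring $\sigma^{s,t}$ by adding $s$ to all colors in $V_1$ and $t$ to all colors in $V_2$.

\begin{lem}\label{lem:nine}
For every $\sigma$, at least two of the nine colorings $\sigma^{s,t}$ have a wide strand with non-zero flux.
\end{lem}

\begin{proof}
Let $\Phi(s,t)$ be the total flux of the wide strands of $\sigma^{s,t}$. By Proposition \ref{prop:flux},
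\[
3\Phi(s,t)=\sum_{(v,w)\in\partial D}\eta\bigl(\sigma^{s,t}(w)-\sigma^{s,t}(v)\bigr)\;-\;3\sum_{\gamma\text{ not wide}}\varphi(\gamma),
\]
where $\gamma$ runs over strands of $\sigma^{s,t}$. Each step and each strand on the right misses at least one sector. Sort the terms into three groups: those that miss $V_2$, those of the rest that miss $V_1$, and the remainder, which miss $V_0$.

The total of the first group is determined by the color differences within $V_0\cup V_1$, so it depends on $(s,t)$ only through $s$. In the same way the second total depends only on $t$, and the third only on $t-s$. Thus
\begin{equation}\label{eq:split}
3\Phi(s,t)=F(s)+G(t)+H(t-s)
\end{equation}
for some functions $F,G,H:\Z_3\to\Z$.

The three values of $F$ are distinct. Indeed, strands contribute multiples of $3$ to $F(s)$, and steps within one sector contribute constants. The single step joining $V_0$ and $V_1$ contributes a different residue modulo $3$ for each $s$.

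Now sum \eqref{eq:split} over $t\in\Z_3$ to get
\[
3\sum_{t}\Phi(s,t)=3F(s)+\sum_t G(t)+\sum_t H(t).
\]
The right side takes three distinct values as $s$ varies, so it vanishes for at most one $s$. For each of the other values of $s$ there is a $t$ with $\Phi(s,t)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
If $\sigma$ has law $\P_{p^*}$, then so does each $\sigma^{s,t}$. By Lemma \ref{lem:nine}, with probability at least $2/9$ there is a wide strand $\gamma$ with $\varphi(\gamma)\ne0$. Such a strand touches some cell $u\in D$.

We claim that $\gamma$ also touches a cell at distance greater than $4n$ from $u$. Suppose it does not. Then $\gamma$ is a finite loop. Since it is wide, it touches cells on both sides of each of the dividing planes $\{x_1=-\frac12\}$ and $\{x_3=-\frac12\}$, and so $|u_1|,|u_3|\le4n$. Every cell $v$ touched by $\gamma$ therefore has $|v_1|+|v_3|\le16n$, which means that $\gamma$ crosses $\Pi$ only through $D$. But a loop crosses $\Pi$ equally often in the two directions, so $\varphi(\gamma)=0$. This contradiction proves the claim.

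Since $u\in D$, we have $u\in x+\Lambda_n$ for one of the $17^2$ points $x=2n(i,i,k)$ with integers $|i|,|k|\le8$. By the claim, $\gamma$ touches a cell outside $x+\Lambda_{3n}$, so the translate of $E_n$ by $x$ occurs. Hence $17^2\,\P_{p^*}(E_n)\ge2/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The extended phase contains $p^*$ by Theorem \ref{thm:center}. By Theorem \ref{thm:dichotomy} it is equal to
\[
\bigcap_{n\ge1}\{p\in\T:\P_p(E_n)\ge\alpha\}.
\]
Each $E_n$ depends on finitely many cells, so $\P_p(E_n)$ is a polynomial in $p$, and this intersection is closed.
\end{proof}

\end{document}
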